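\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\Qb}{\bar{Q}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Almost Lipschitz-continuous wavelets in metric spaces via products of stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{doubling metric space, stochastic matrix, spline, wavelet, random dyadic cube}
\subjclass[2020]{30L99 (Primary); 42C40, 41A15, 60D05 (Secondary)}

\begin{document}

\begin{abstract}
Hyt\"onen and Tapiola proved that a metric space with a doubling measure carries orthonormal wavelets of every H\"older exponent below $1$. Their proof goes through random dyadic cubes. We give a short, self-contained proof that needs neither cubes nor randomness: the splines are entries of products of explicit stochastic matrices, and their regularity follows from one identity. We also give a short proof of their theorem on random cubes, with better constants.
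\end{abstract}

\maketitle

\section{Introduction}

Regular orthonormal wavelets exist in every space of homogeneous type, by a theorem of Auscher and Hyt\"onen \cite{AH}. In a metric space with a doubling measure $\mu$, the wavelet $\psi^k_y$ of centre $y$ and scale $\delta^k$ satisfies
\begin{equation}\label{eq:wavelet}
\begin{split}
  |\psi^k_y(x)| &\le C\,\frac{\exp(-\gamma d(x,y)/\delta^{k})}{\sqrt{\mu(B(y,\delta^k))}},\\
  |\psi^k_y(x)-\psi^k_y(x')| &\le C\,\frac{\exp(-\gamma d(x,y)/\delta^{k})}{\sqrt{\mu(B(y,\delta^k))}}
  \Big(\frac{d(x,x')}{\delta^k}\Big)^{\eta}\qquad\text{if } d(x,x')\le\delta^k.
\end{split}
\end{equation}
The exponent $\eta>0$ of \cite{AH} is small in general. Hyt\"onen and Tapiola \cite{HT} showed that every $\eta<1$ can be reached, and the aim of this paper is a simpler proof of their result.

The known proof has three stages. First, the cubes of Christ \cite{Christ} are randomized so that a given point is $\varepsilon$-close to the boundary of a cube of generation $k$ with probability at most $C(\varepsilon/\delta^k)^\eta$. For small $\eta$ this was done in \cite{HM,HK,AH}. To bring $\eta$ near $1$, the authors of \cite{HT} attach two balls of random radii to each centre, form approximated cubes from these balls, and compare the boundary regions of cubes, approximated cubes and balls. Second, the indicators of the cubes are averaged to give splines. Third, the splines are turned into wavelets. The last two stages are quoted from \cite{AH}. We know of no other route to almost Lipschitz splines; the recent coarse version of Divol \cite[Appendix C]{Divol} also uses random radii and random cubes.

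Our starting point is that the first two stages can be left out. Let $s^k(x)$ be the vector of values at $x$ of the splines of generation $k$. Their refinement property says that $s^k(x)=\sum_w\varphi^k(w)s^{k+1}_w(x)$ for some probability vectors $\varphi^k(w)$. We take this as the \emph{definition}, with $\varphi^k$ an ordinary Lipschitz partition of unity of scale $\delta^k$. Since the entries of $s^{k+1}(x)-s^{k+1}(y)$ add up to zero,
\begin{equation}\label{eq:key}
  s^k(x)-s^k(y)=\sum_w\big[\varphi^k(w)-\varphi^k(x)\big]\big[s^{k+1}_w(x)-s^{k+1}_w(y)\big].
\end{equation}
If $d(x,y)\le\delta^{k+1}$, only points $w$ within $3\delta^{k+1}$ of $x$ contribute, so the first bracket has size at most $C\delta$, with $C$ independent of $\delta$. Each generation thus gains a factor $C\delta=\delta^\eta$, and $\eta\to1$ as $\delta\to0$. This is a local use of Dobrushin's contraction estimate for stochastic matrices \cite{Dob}. Products of such matrices are also a classical source of refinable functions on the line \cite{MP}.

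The third stage becomes shorter as well. We follow the scheme of Meyer \cite{Meyer}, as adapted in \cite{AH}, but replace its orthogonal projections by an explicit finite formula, of the kind used for finite elements by Dahmen and Stevenson \cite{DS}. All that remains is the inverse square root of one band matrix.

The theorem on random cubes \cite[Theorem 5.2]{HT} is of independent interest, so we prove it too, although our wavelets do not use it. We keep the fixed centres, the sample space and the use of independence across generations from \cite{HT}, and we define cubes as closures of sets of descendants, as in \cite{HK}. What changes is the parent of a point: it is the first centre that is nearest to the point up to a random tolerance. This is an additive variant of the rounding rule of Calinescu, Karloff and Rabani \cite{CKR}. With it, one count (Lemma~\ref{lem:count}) replaces the approximated cubes and the calculus of boundary regions in \cite[Sections 3 and 4]{HT}.

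Section~\ref{sec:setup} contains the little geometry that we need. Random cubes are treated in Section~\ref{sec:cubes}, which a reader interested only in wavelets can skip. The splines are built in Section~\ref{sec:splines} and the wavelets in Section~\ref{sec:wavelets}. The proofs assume only textbook facts.

\section{Set-up, dyadic points and the excess}\label{sec:setup}

Let $(X,d)$ be a \emph{doubling metric space}: for some integer $M\ge2$, each open ball $B(x,r)$ is covered by $M$ open balls of radius $r/2$. We fix $\delta\in(0,1/(24M^2))$, so that $\delta<1/96$, and define $\eta\in(0,1)$ by
\begin{equation}\label{eq:eta}
  \delta^\eta=24M^2\delta,\qquad\text{that is,}\qquad \eta=1-\frac{\log(24M^2)}{\log(1/\delta)}.
\end{equation}
Thus $\eta$ is as close to $1$ as we wish when $\delta$ is small.

\subsection{Dyadic points}
We fix sets $Z_k\subseteq X$, $k\in\Z$, such that
\begin{equation}\label{eq:nets}
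  Z_k\subseteq Z_{k+1},\qquad d(z,z')\ge\delta^k\ \text{ for distinct }z,z'\in Z_k,\qquad
  d(x,Z_k)\le\tfrac54\delta^k\ \text{ for }x\in X.
\end{equation}
They can be chosen as in \cite{AH}. Let $Z_0$ be a maximal $1$-separated set and $x_0\in Z_0$. For $k>0$, extend $Z_{k-1}$ to a maximal $\delta^k$-separated set $Z_k\subseteq X$; then $d(x,Z_k)<\delta^k$. For $k<0$, let $Z_k\ni x_0$ be a maximal $\delta^k$-separated subset of $Z_{k+1}$; then $d(x,Z_k)\le\sum_{j\ge k}\delta^j\le\frac54\delta^k$. The common point $x_0$ is used only in Section~\ref{sec:wavelets}.

By doubling, a bounded set contains finitely many points of $Z_k$. Hence the distance $d(x,Z_k)$ is attained, and the dense set $Z:=\bigcup_kZ_k$ is countable.

\subsection{The excess}
Both the cubes and the splines are made from the following quantity.

\begin{defin}
The \emph{excess} of $z\in Z_k$ at $x\in X$ is $e^k_z(x):=\delta^{-k}\big(d(x,z)-d(x,Z_k)\big)\ge0$.
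\end{defin}

\begin{lemma}\label{lem:excess}
Let $x,y\in X$ and $z\in Z_k$.
\begin{enumerate}
\item[a)] Some point of $Z_k$ has excess $0$ at $x$. If $e^k_z(x)\le\frac12$, then $d(x,z)\le\frac74\delta^k$.
\item[b)] If $d(x,z)<\frac14\delta^k$, then $e^k_{z'}(x)>\frac12$ for all $z'\in Z_k\setminus\{z\}$.
\item[c)] If $d(x,y)\le3\delta^{k+1}$, then $|e^k_z(x)-e^k_z(y)|\le6\delta$.
\item[d)] The set $N_k(x):=\{z\in Z_k:e^k_z(x)\le\frac12+6\delta\}$ has at most $M^2$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from \eqref{eq:nets}. In b) we have $d(x,z')>\frac34\delta^k$ and $d(x,Z_k)<\frac14\delta^k$. Part c) holds because $e^k_z$ is $2\delta^{-k}$-Lipschitz. Finally, $N_k(x)$ lies in $B(x,2\delta^k)$, which is covered by $M^2$ open balls of radius $\frac12\delta^k$, each containing at most one point of $Z_k$.
\end{proof}

\section{Random dyadic systems}\label{sec:cubes}

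We give $\Omega:=\{0,1,\ldots,\lfloor1/\delta\rfloor\}^{\Z}$ the probability $\Pro$ that makes the coordinates $\omega_k$ independent and uniformly distributed, and we enumerate each $Z_k$ once and for all.

\subsection{The parent map}
For $\omega\in\Omega$, define $p_k\colon X\to Z_k$ by
\[
  p_k(x):=\text{the first $z\in Z_k$ such that } e^k_z(x)\le\tfrac12\omega_k\delta.
\]
This map depends on $\omega_k$ only. By Lemma~\ref{lem:excess} a) and b), it is well defined, moves points by at most $\frac74\delta^k$, and equals $z$ on $B(z,\frac14\delta^k)$ for each $z\in Z_k$.

\begin{lemma}\label{lem:count}
For each $x\in X$, the map $p_k$ is constant on $B(x,3\delta^{k+1})$ for all but at most $24M^2$ values of $\omega_k$.
\end{lemma}

\begin{proof}
If it is not constant, then $e^k_z(y)\le\frac12\omega_k\delta<e^k_z(y')$ for some $z\in Z_k$ and some $y,y'$ in this ball. By Lemma~\ref{lem:excess} c),
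\[
  e^k_z(x)-6\delta\le\tfrac12\omega_k\delta<e^k_z(x)+6\delta.
\]
So $z$ is one of the at most $M^2$ points of $N_k(x)$, and each of them allows at most $24$ integers $\omega_k$.
\end{proof}

\subsection{The cubes and their boundaries}
The \emph{ancestor} of $x\in Z$ in generation $k$ is
\[
  \pi_k(x):=p_k\circ p_{k+1}\circ\cdots\circ p_n(x),\qquad\text{where $n\ge k$ and $x\in Z_n$}.
\]
The choice of $n$ does not matter, since $p_n$ fixes $Z_n$ pointwise. The maps $\pi_k\colon Z\to Z_k$ satisfy
\begin{equation}\label{eq:pi}
  \pi_k=p_k\circ\pi_{k+1},\qquad \pi_k=\pi_k\circ\pi_l\quad(l\ge k),\qquad
  d(x,\pi_k(x))\le\tfrac74\sum_{j\ge k}\delta^j\le2\delta^k.
\end{equation}
For $z\in Z_k$, the \emph{closed cube} $\Qb^k_z$ is the closure of $\pi_k^{-1}(z)$, and the \emph{open cube} $\Qt^k_z$ is the interior of $\Qb^k_z$. The \emph{$\varepsilon$-boundary} $\partial_\varepsilon A$ of a set $A$ consists of the points $x$ for which $B(x,\varepsilon)$ meets both $A$ and $X\setminus A$.

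\begin{theorem}\label{thm:cubes}
For all $\omega\in\Omega$, all integers $k\le l$ and all distinct $z,z'\in Z_k$,
\begin{gather}
  X=\bigcup_{w\in Z_k}\Qb^k_w,\qquad \Qb^k_z=\bigcup_{w\in Z_l:\ \pi_k(w)=z}\Qb^l_w,\label{eq:unions}\\
  B(z,\tfrac15\delta^k)\subseteq\Qt^k_z\subseteq\Qb^k_z\subseteq B(z,3\delta^k),\label{eq:balls}\\
  \overline{\Qt^k_z}=\Qb^k_z,\qquad \Qb^k_z\cap\Qt^k_{z'}=\emptyset.\label{eq:top}
\end{gather}
Moreover, for all $x\in X$ and $\varepsilon>0$,
\begin{equation}\label{eq:boundary}
  \Pro\Big(x\in\bigcup_{z\in Z_k}\partial_\varepsilon\Qb^k_z\Big)\le\frac1\delta\Big(\frac{\varepsilon}{\delta^k}\Big)^{\eta}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:pi}, the fibres of $\pi_l$ form a partition of $Z$ that is locally finite in $X$ and refines the partition into fibres of $\pi_k$. Taking closures gives \eqref{eq:unions}. The outer inclusion in \eqref{eq:balls} also follows from \eqref{eq:pi}. As $Z$ is dense, for every open set $U$ we have
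\begin{equation}\label{eq:open}
  \pi_k=z\text{ on }Z\cap U\quad\Longrightarrow\quad
  U\subseteq\Qt^k_z\ \text{ and }\ U\cap\Qb^k_{z'}=\emptyset\text{ for all }z'\neq z.
\end{equation}
Since $\frac15+2\delta<\frac14$, the map $\pi_l=p_l\circ\pi_{l+1}$ equals $w$ on $Z\cap B(w,\frac15\delta^l)$ for each $w\in Z_l$. This gives the inner inclusion in \eqref{eq:balls}. It also shows that $\pi_k$ is locally constant on $Z$, so that
\begin{equation}\label{eq:fibre}
  \pi_k^{-1}(z)\subseteq\Qt^k_z\setminus\Qb^k_{z'}
\end{equation}
by \eqref{eq:open}. Taking closures gives \eqref{eq:top}.

By \eqref{eq:open} and \eqref{eq:fibre}, the event in \eqref{eq:boundary} occurs exactly when $\pi_k$ is not constant on the countable set $A:=Z\cap B(x,\varepsilon)$; in particular, it is measurable. Let $\delta^{n+1}<\varepsilon\le\delta^n$. We may assume that $n>k$, since otherwise the bound exceeds $1$. If $\pi_k$ is not constant on $A$ and $k\le j<n$, then neither is $\pi_j=p_j\circ\pi_{j+1}$, and so $p_j$ is not constant on $B(x,3\delta^{j+1})\supseteq\pi_{j+1}(A)$. These $n-k$ conditions on the maps $p_j$ are independent, and each has probability at most $24M^2\delta=\delta^\eta$ by Lemma~\ref{lem:count}. Hence the probability in \eqref{eq:boundary} is at most $\delta^{\eta(n-k)}\le\delta^{-1}(\varepsilon/\delta^k)^\eta$.
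\end{proof}

\begin{remark}
These are the conclusions of \cite[Theorems 2.9 and 5.2]{HT}, with $24M^2$ in place of $84M^8$ in both the exponent and the range of $\delta$. Any centres with \eqref{eq:nets} are allowed, including those of \cite{HT}.

The adjacent systems of \cite[Theorem 5.9]{HT} come from the constant sequences $\omega$. Indeed, let $48M^2\delta\le1$, $\delta^{k+2}<r\le\delta^{k+1}$ and $m\ge0$. Some value is exceptional in Lemma~\ref{lem:count} for neither $k$ nor $k-m$. For this value, \eqref{eq:open} shows that $B(x,r)$ lies in a cube of generation $k$, and $B(x,\delta^{-m}r)$ in its ancestor of generation $k-m$.
\end{remark}

\section{H\"older-continuous splines}\label{sec:splines}

From here on there is no randomness, and nothing from Section~\ref{sec:cubes} is used.

\subsection{A partition of unity}
Write $t_+:=\max(t,0)$. For $x\in X$, define a probability vector $\varphi^k(x)\in\ell^1(Z_k)$ by
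\[
  \varphi^k(x):=\frac{u^k(x)}{\|u^k(x)\|_1},\qquad u^k_z(x):=\big(\tfrac12-e^k_z(x)\big)_+ .
\]
By Lemma~\ref{lem:excess} a) and b), we have $\|u^k(x)\|_1\ge\frac12$ and
\begin{equation}\label{eq:phi}
  \varphi^k_z(x)=1\ \text{ if }d(x,z)<\tfrac14\delta^k,\qquad \varphi^k_z(x)=0\ \text{ if }d(x,z)>\tfrac74\delta^k.
\end{equation}

\begin{lemma}\label{lem:phi}
If $d(x,w)\le3\delta^{k+1}$, then $\|\varphi^k(w)-\varphi^k(x)\|_1\le\delta^\eta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:excess} c), the vectors $u=u^k(x)$ and $v=u^k(w)$ vanish outside $N_k(x)$ and differ by at most $6\delta$ in each entry. Therefore
\[
  \Big\|\frac{u}{\|u\|_1}-\frac{v}{\|v\|_1}\Big\|_1\le\frac{2\|u-v\|_1}{\|u\|_1}\le24M^2\delta=\delta^\eta.\qedhere
\]
\end{proof}

\subsection{The splines}
The next theorem provides a system of splines in the sense of \cite[Definition 6.1]{HT}. The interpolation property required there, $s^k_z(z')=1_{\{z=z'\}}$ for $z,z'\in Z_k$, follows from \eqref{eq:support} and \eqref{eq:sum}.

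\begin{theorem}\label{thm:splines}
There are functions $s^k_z\colon X\to[0,1]$, $k\in\Z$, $z\in Z_k$, such that for all $x,y\in X$,
\begin{gather}
  s^k_z(x)=1\ \text{ if }d(x,z)<\tfrac15\delta^k,\qquad s^k_z(x)=0\ \text{ if }d(x,z)>2\delta^k,\label{eq:support}\\
  \sum_{z\in Z_k}s^k_z(x)=1,\qquad s^k_z(x)=\sum_{w\in Z_{k+1}}\varphi^k_z(w)\,s^{k+1}_w(x),\label{eq:sum}\\
  \sum_{z\in Z_k}|s^k_z(x)-s^k_z(y)|\le\frac2\delta\Big(\frac{d(x,y)}{\delta^k}\Big)^\eta.\label{eq:holder}
\end{gather}
\end{theorem}

\begin{proof}
It suffices to work with $x,y$ in the dense set $Z$. Indeed, by \eqref{eq:holder} the functions then extend continuously to $X$, and all the properties persist because the sums are locally finite.

Let $P_k$ be the $Z_k\times Z_{k+1}$ matrix with columns $\varphi^k(w)$, $w\in Z_{k+1}$, and put
\[
  s^k_z(x):=(P_kP_{k+1}\cdots P_n)_{z,x},\qquad\text{where $n\ge k$ and $x\in Z_n$}.
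\]
The choice of $n$ does not matter, since for $x\in Z_j$ the column $\varphi^j(x)$ is the unit vector at $x$. A product of column-stochastic matrices is column-stochastic, so \eqref{eq:sum} holds. By \eqref{eq:phi}, $s^k_z(x)\ne0$ implies $d(x,z)\le\frac74\sum_{j\ge k}\delta^j\le2\delta^k$. If $d(x,z)<\frac15\delta^k$, every $w$ with $s^{k+1}_w(x)\neq0$ therefore lies in $B(z,\frac14\delta^k)$, where $\varphi^k_z=1$, and so $s^k_z(x)=1$ by \eqref{eq:sum}. This proves \eqref{eq:support}.

Let $\delta^{n+1}<d(x,y)\le\delta^n$, and let $D_k\le2$ be the left side of \eqref{eq:holder}. Identity \eqref{eq:key} holds by \eqref{eq:sum}. If $k<n$, each $w$ contributing to it is within $2\delta^{k+1}$ of $x$ or $y$, hence within $3\delta^{k+1}$ of $x$. So Lemma~\ref{lem:phi} gives
\[
  D_k\le\delta^\eta D_{k+1}\qquad\text{for }k<n.
\]
Thus $D_k\le2\delta^{\eta(n-k)}$ for $k<n$, and the same bound is trivial for $k\ge n$. Since $\delta^n<d(x,y)/\delta$, this proves \eqref{eq:holder}.
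\end{proof}

\section{Application: orthonormal wavelets}\label{sec:wavelets}

Now let $\mu$ be a Borel measure on $X$ with $0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty$ for all balls. Functions are real-valued, and the constants in $\lesssim$ and $\approx$ depend only on $M$, $C_\mu$ and $\delta$.

Let $L^2_0(\mu)$ be the orthogonal complement of those constant functions that lie in $L^2(\mu)$. If $X$ is bounded, it consists of the functions of mean zero. If $X$ is unbounded, it is all of $L^2(\mu)$, because $\mu(X)=\infty$: for arbitrarily large $r=d(x,x_0)$ we have $\mu(B(x_0,r))\lesssim\mu(B(x,r/2))\le\mu(X\setminus B(x_0,r/2))$.

\subsection{The spline spaces}
Let $V_k$ consist of the locally finite sums $f=\sum_{z\in Z_k}c_zs^k_z$ that lie in $L^2(\mu)$. Such an $f$ equals $c_z$ on $B(z,\frac15\delta^k)$, these balls are disjoint, and $f^2\le\sum_zc_z^2s^k_z$ by convexity. Hence
\begin{equation}\label{eq:riesz}
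  \|f\|_2^2\approx\sum_{z\in Z_k}f(z)^2\mu(B(z,\delta^k)),
\end{equation}
and $V_k$ is closed. By \eqref{eq:sum}, $V_k\subseteq V_{k+1}$.

If $f$ is Lipschitz with bounded support, then $\sum_zf(z)s^k_z\to f$ uniformly as $k\to\infty$, with supports in a fixed ball. Such $f$ are dense in $L^2(\mu)$, and so is $\bigcup_kV_k$. A function in $\bigcap_kV_k$ is constant on every ball $B(x_0,\frac15\delta^k)$, so $\bigcap_kV_k$ consists of the constants in $L^2(\mu)$. We obtain the orthogonal decomposition
\begin{equation}\label{eq:decomp}
  L^2_0(\mu)=\bigoplus_{k\in\Z}W_k,\qquad W_k:=V_{k+1}\ominus V_k.
\end{equation}

\subsection{A boundedly supported basis of $W_k$}
Fix $k$, put $Y_k:=Z_{k+1}\setminus Z_k$, and write $m_w:=\int s^{k+1}_w\,d\mu\approx\mu(B(w,\delta^k))$ for $w\in Z_{k+1}$. If $z\in Z_k$, the finer spline $s^{k+1}_z$ is supported in $B(z,\frac15\delta^k)$, where $s^k_z=1$. Consequently,
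\begin{equation}\label{eq:biorth}
  \pair{s^{k+1}_z}{s^k_{z'}}=m_z1_{\{z=z'\}},\qquad z,z'\in Z_k.
\end{equation}
The functions
\[
  h_y:=\frac1{\sqrt{m_y}}\Big(s^{k+1}_y-\sum_{z\in Z_k}\frac{\pair{s^{k+1}_y}{s^k_z}}{m_z}\,s^{k+1}_z\Big),\qquad y\in Y_k,
\]
are thus orthogonal to every $s^k_{z'}$, and so lie in $W_k$. Only the boundedly many $z$ with $d(z,y)\le2\delta^k+2\delta^{k+1}$ occur in the sum, with coefficients between $0$ and $m_y/m_z\lesssim1$. By Theorem~\ref{thm:splines},
\begin{equation}\label{eq:h}
  |h_y|\lesssim m_y^{-1/2}1_{B(y,3\delta^k)},\qquad
  |h_y(x)-h_y(x')|\lesssim m_y^{-1/2}\big(d(x,x')/\delta^k\big)^\eta.
\end{equation}

\begin{lemma}\label{lem:H}
The operator $Hc:=\sum_{y\in Y_k}c_yh_y$ maps $\ell^2(Y_k)$ onto $W_k$, and $\|Hc\|_2\approx\|c\|_{\ell^2}$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:h} and the bounded overlap of the balls $B(y,3\delta^k)$. The lower bound follows from \eqref{eq:riesz} for $V_{k+1}$, since $(Hc)(y)=c_y/\sqrt{m_y}$ for $y\in Y_k$. Given $f\in W_k$, let $c_y:=\sqrt{m_y}f(y)$; then $c\in\ell^2(Y_k)$ by \eqref{eq:riesz}. The function $g:=f-Hc\in W_k$ vanishes on $Y_k$, so $g=\sum_{z\in Z_k}g(z)s^{k+1}_z$. Now \eqref{eq:biorth} gives $m_zg(z)=\pair{g}{s^k_z}=0$, and $g=0$.
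\end{proof}

\subsection{The wavelets}
It remains to orthonormalize the functions $h_y$. The decay estimate below is the standard one for functions of band matrices; compare \cite{DMS,AH}.

\begin{theorem}\label{thm:wavelets}
The space $L^2_0(\mu)$ has an orthonormal basis $\{\psi^k_y:k\in\Z,\ y\in Y_k\}$ of functions with integral zero that satisfy \eqref{eq:wavelet}, where $\eta$ is given by \eqref{eq:eta} and $C,\gamma>0$ depend only on $M$, $C_\mu$ and $\delta$. In particular, exponentially localized wavelet bases exist for every H\"older exponent in $[0,1)$.
\end{theorem}

This is \cite[Corollary 6.13]{HT}. If $X$ is bounded, then $Y_k$ is empty for all sufficiently negative $k$.

\begin{proof}
By Lemma~\ref{lem:H}, the Gram matrix $G:=H^*H=(\pair{h_v}{h_y})_{v,y\in Y_k}$ satisfies $aI\le G\le bI$, with $0<a<b$ independent of $k$, and $HG^{-1/2}\colon\ell^2(Y_k)\to W_k$ is unitary. So the functions
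\begin{equation}\label{eq:psi}
  \psi^k_y:=\sum_{v\in Y_k}(G^{-1/2})_{v,y}\,h_v,\qquad y\in Y_k,
\end{equation}
form an orthonormal basis of $W_k$. By \eqref{eq:decomp}, together they form one of $L^2_0(\mu)$.

The matrix $R:=I-G/b$ has norm at most $q:=1-a/b<1$, and $(R^n)_{v,y}=0$ for $d(v,y)>6n\delta^k$ by \eqref{eq:h}. The binomial series $G^{-1/2}=b^{-1/2}\sum_{n\ge0}4^{-n}\binom{2n}{n}R^n$ then gives $|(G^{-1/2})_{v,y}|\lesssim q^{d(v,y)/(6\delta^k)}$. By doubling, $m_y/m_v$ grows at most polynomially in $d(v,y)/\delta^k$. Hence, for some $\gamma>0$,
\[
  |(G^{-1/2})_{v,y}|\,m_v^{-1/2}\lesssim m_y^{-1/2}\exp(-\gamma d(v,y)/\delta^k).
\]
If $d(x,x')\le\delta^k$, only the boundedly many $v\in Y_k\cap B(x,4\delta^k)$ contribute to \eqref{eq:psi} at $x$ or $x'$, and they satisfy $d(v,y)\ge d(x,y)-4\delta^k$. Thus \eqref{eq:wavelet} follows from \eqref{eq:h}. Finally, $\psi^k_y$ is integrable by \eqref{eq:wavelet} and doubling, so $\int\psi^k_y\,d\mu=\sum_{z\in Z_k}\pair{\psi^k_y}{s^k_z}=0$.
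\end{proof}

We end with a comment on the open problems listed in \cite{HT}.

\begin{remark}
Theorem~\ref{thm:splines} fails for $\eta=1$ already on $X=\R$, whatever the constants and the refinement coefficients. Indeed, by \eqref{eq:support} and \eqref{eq:sum}, for all $x\in\R$ and $l\ge k$ the function $s^k_z$ is constant on an interval of length comparable to $\delta^l$ at distance $O(\delta^l)$ from $x$. Its derivative therefore vanishes wherever it exists, and a Lipschitz $s^k_z$ would be constant, contrary to \eqref{eq:support}. So the question of Lipschitz splines should be posed without the requirement that each spline equal $1$ on a ball. We do not address that version, nor the questions of Lipschitz wavelets and of boundedly supported orthonormal wavelets.
\end{remark}

\end{document}
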